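# An Elekes–Szabó theorem for smooth surfaces, and the orchard problem on smooth curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Elekes–Szabó theorem, with the Solymosi–Zahl exponent $12/7$, for $C^\infty$ surfaces in $\mathbb R^3$ that need not be algebraic, analytic or definable. We deduce bounds for collinear triples and distinct distances on smooth curves. The proof extracts pseudo-segments from the sign of the web curvature, and then removes the zeros of the curvature by induction on their order.

## 1. Introduction

In 2000, Elekes and Rónyai [6] showed that a real polynomial $f(x,y)$ takes superlinearly many values on $n\times n$ Cartesian products, unless it is a sum or a product in disguise. Elekes and Szabó [7] extended this to algebraic surfaces. Their exponent was improved by Raz, Sharir and de Zeeuw [16], and then by Solymosi and Zahl [18].

**Theorem 1.1 (Elekes–Szabó, Solymosi–Zahl).** *Let $F\in\mathbb C[x,y,z]$ be irreducible and involve all three variables. Either $F$ has $O(n^{12/7})$ zeros in $A\times B\times C$ for all $n$-element sets $A,B,C\subset\mathbb R$, or near a generic point its zero set has the form $\varphi_1(x)+\varphi_2(y)+\varphi_3(z)=0$ with analytic $\varphi_i$.*

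Neither alternative mentions polynomials, and several authors have worked to weaken the algebraic hypothesis. Chernikov, Peterzil and Starchenko [4] obtained a power saving for surfaces definable in an o-minimal structure. Natarajan and Sheffer [11] proposed extending the algebraic bounds to Pfaffian functions, and did so for distances between two curves. For sets with fractal structure there are results of Raz and Zahl [17] on analytic functions and of Pham [14] on smooth functions, but these do not apply to arbitrary finite sets.

The results for finite sets rely on finiteness theorems of Bézout type, which are false for smooth functions. This leaves the following question.

**Question 1.2.** Is there an Elekes–Szabó theorem for surfaces that are merely smooth?

We show that there is. A smooth function is *flat* at a point if it vanishes there to infinite order. For a $C^3$ function $f(x,y)$, put
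$$W_f=f_y^2(f_xf_{xxy}-f_{xx}f_{xy})-f_x^2(f_yf_{xyy}-f_{xy}f_{yy}).$$
Where $f_xf_y\ne0$ we have $W_f=f_x^2f_y^2K_f$, with
$$K_f=\partial_x\partial_y\log|f_x/f_y|.$$
This is the Blaschke curvature [1] of the web of level curves of $x$, $y$ and $f$. We call $f$ *curved* at a point if $f_xf_yW_f\neq0$ there.

**Definition 1.3.** Let $V\subset\mathbb R^3$ be a smooth embedded surface and let $p\in V$. Permute the coordinates so that $V$ is a graph $z=f(x,y)$ near $p$. We say $V$ is *formally special* at $p$ if $W_f$ is flat at the point below $p$.

The choice of graph does not matter (Remark 3.3). If $f_xf_y\ne0$ at that point, the condition says that the Taylor series of $f$ has the form $h(u(x)+v(y))$.

**Theorem 1.4.** *Let $V\subset\mathbb R^3$ be a smooth embedded surface and let $Z\subset V$ be compact. Then at least one of the following holds.*

*(i) For all finite $A,B,C\subset\mathbb R$,*
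$$|Z\cap(A\times B\times C)|\lesssim(|A||B||C|)^{4/7}.$$

*(ii) At some point of $Z$, the surface $V$ has contact of infinite order with a line parallel to a coordinate axis.*

*(iii) $V$ is formally special at some point of $Z$.*

Taking $C=f(A\times B)$ gives a smooth Elekes–Rónyai theorem.

**Corollary 1.5.** *Let $f$ be smooth near a compact rectangle $I\times J$, and suppose its graph over $I\times J$ satisfies neither (ii) nor (iii). Then $|f(A\times B)|\gtrsim(|A||B|)^{3/4}$ for all finite $A\subset I$ and $B\subset J$.*

*Remarks.*

**1.** The failure of both (ii) and (iii) is an open condition in the $C^\infty$ topology. If either holds at a point, then an arbitrarily small perturbation near that point violates (i). Thus Theorem 1.4 characterizes the surfaces for which the estimate holds stably. Unlike in Theorem 1.1, one cannot conclude that $V$ is additive on an open set. See Appendix A.

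**2.** Excluding (ii) is the smooth counterpart of the assumption in [4] that the coordinate projections are finite-to-one. For analytic $V$, (ii) means that $V$ contains an axis-parallel segment. We do not know whether some power saving survives for $|A|=|B|=|C|$ when (ii) holds and (iii) does not.

**3.** We match the exponent of Theorem 1.1 but do not improve it. The construction in [10] shows that $12/7$ cannot be replaced by a number below $3/2$.

### 1.1. Collinear triples and distances on smooth curves

Elekes and Szabó [8] proved that an irreducible algebraic curve carrying large point sets with quadratically many triple lines must be a cubic. An explicit exponent is given in [16]; see also the recent preprint [21] on collinear triples and cubics. For smooth curves we obtain the following.

**Theorem 1.6.** *Let $\Gamma\subset\mathbb R^2$ be a compact smooth embedded curve, possibly disconnected or with endpoints. Suppose that no nonzero polynomial of degree at most $3$, restricted to $\Gamma$, is flat at a point. Then any $n$ points of $\Gamma$ contain $O(n^{12/7})$ collinear triples.*

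Distinct distances on algebraic curves were studied by Charalambides [3], Pach and de Zeeuw [13], and Raz [15]. The bound $n^{3/2}$ is known for algebraic [18] and Pfaffian [11] plane curves that contain no arc of a line or circle.

Call an analytic unit speed curve $\omega\colon\mathbb R\to\mathbb R^d$ a *helix* if $|\omega(s)-\omega(t)|$ depends only on $s-t$. In the plane, these are the lines and circles. On a helix, $n$ equally spaced points determine fewer than $n$ nonzero distances.

**Theorem 1.7.** *Let $\gamma\colon[0,L]\to\mathbb R^d$ be a smooth unit speed curve. Suppose there is no helix $\omega$ for which $\gamma-\omega$ is flat at a point. Then any $n\ge2$ points on $\gamma$ determine $\gtrsim n^{3/2}$ distinct distances.*

### 1.2. A local estimate for singular surfaces

The surface of collinear triples on a curve may be singular, so we prove a local estimate that allows singularities. For a finite set $S\subset\mathbb R^3$ whose projections to the three axes are $A,B,C$, write
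$$\Phi(S)=(|A||B||C|)^{4/7}.$$

**Theorem 1.8.** *Let $F$ and $E$ be smooth real functions near $p\in\mathbb R^3$, with $F(p)=0$. Suppose that:*

*(a) the restriction of $F$ to each axis-parallel line through $p$ is not flat at $p$;*

*(b) the Taylor series $\hat F$ and $\hat E$ at $p$ have no common irreducible factor in the ring of real formal power series;*

*(c) wherever $F=0$ and $E\neq0$, we have $F_z\ne0$, and the function $f$ defined implicitly by $F(x,y,f(x,y))=0$ is curved.*

*Then $p$ has a neighborhood $U$ such that $|S|\lesssim\Phi(S)$ for every finite $S\subset U\cap\{F=0\}$.*

Theorems 1.4, 1.6 and 1.7 are deduced from this in Section 2.

### 1.3. Proof sketch of Theorem 1.8

Suppose first that the surface is the graph of a curved function $f$. As in [16, 18], we consider the curves $\{(x,x'):f(x,y)=f(x',y')\}$. Where two of them meet, the logarithms of their slopes differ by an integral of $K_f$. Since $K_f$ has constant sign, all crossings of the two curves go in the same direction, so there is at most one. The Szemerédi–Trotter theorem for pseudo-segments and the proximity argument of Solymosi and Zahl then give $|S|\lesssim\Phi(S)$, with an absolute constant. This is Section 3. The use of a sign condition in place of algebraicity goes back to Elekes, Nathanson and Ruzsa [5], who applied it to translates of a convex curve.

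The main difficulty is the zero set of the curvature. The curvature can be any smooth function, such as $y-e^{-1/x^2}\sin(1/x)$, so its zero set need not split into finitely many monotone arcs. Moreover, $S$ may live on many scales, all of them unrelated to $|S|$.

Call a function $G(x,y)$ *admissible* if the estimate holds uniformly over all rectangles on which $G$ has no zeros. In Section 4 we show that, for functions of finite type, admissibility passes from $G$ to its derivatives. If $G_y>0$, then $\{G=0\}$ is a graph over the $x$-axis. We cut $B$ into $k$ equal blocks. If this graph oscillates boundedly often, then after discarding a few rectangles each $x\in A$ is paired with at most two blocks, and we gain a factor $k^{-1/7}$. The graph can cross a block many times only if that block is extremely thin. In that case distant values of $x$ give distinct values of $z$, and we gain again. Both gains come from the inequality $4/7>1/2$.

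In Section 5 we start from an admissible function that is not flat, and differentiate until it has no zeros.

### 1.4. Notation

We write $X\lesssim Y$ or $X=O(Y)$ when $X/Y$ is bounded by a constant. The constant may depend on the given functions, curves and compact sets, but never on the finite sets. A *rectangle* is a product of two intervals, which need not be closed and may be single points. Divided differences are written $g[t_1,\dots,t_k]$. For smooth $g$ they are smooth functions of $(t_1,\dots,t_k)$.

## 2. From Theorem 1.8 to Theorems 1.4, 1.6 and 1.7

### 2.1. Smooth surfaces

We prove Theorem 1.4. Suppose (ii) and (iii) fail, and let $p\in Z$. Write $V$ as $z=f(x,y)$ near $p$, and take
$$F=z-f(x,y),\qquad E=f_xf_yW_f.$$
Hypothesis (a) holds because (ii) fails, and (c) is immediate. The Taylor series of $f_x$, $f_y$ and $W_f$ are nonzero, so $\hat E$ is a nonzero series in $x$ and $y$ alone. The series $\hat F$ is irreducible and divides no such series, which gives (b). Theorem 1.8 and the compactness of $Z$ now give (i). $\square$

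### 2.2. Collinear triples

We prove Theorem 1.6. By compactness, it suffices to count the collinear triples near a fixed $(p_1,p_2,p_3)\in\Gamma^3$, where the $p_i$ may coincide. Choose linear coordinates in which the tangents at the $p_i$ are not vertical and distinct $p_i$ have distinct abscissae $\tau_i$. There is then a single smooth function $g\colon\mathbb R\to\mathbb R$ whose graph contains a neighborhood in $\Gamma$ of each $p_i$. Put
$$F=g[t_1,t_2,t_3],\qquad u=g[t_1,t_2],\qquad q_i=g'(t_i)-u,$$
$$E=(t_1-t_2)(t_1-t_3)(t_2-t_3)\,(q_1q_2q_3)^4\sum_{i=1}^3\frac{g''(t_i)}{q_i^3}.$$
These functions are smooth, since the denominators in $E$ cancel. Three distinct points of the graph are collinear exactly when $F=0$. We may therefore assume that $F$ vanishes at $\tau=(\tau_1,\tau_2,\tau_3)$, and it remains to check (a), (b) and (c) there.

**Hypothesis (a).** For $\{i,j,k\}=\{1,2,3\}$, Newton's interpolation formula reads
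$$(t_i-t_j)(t_i-t_k)F=g(t_i)-g(t_j)-g[t_j,t_k](t_i-t_j).\tag{2.1}$$
If $F$ were flat at $\tau$ in the $t_i$ direction, then $g$ would agree with a linear function to infinite order at $\tau_i$. This is excluded.

The three first divided differences agree modulo $F$. Differentiating (2.1) therefore gives
$$(t_i-t_j)(t_i-t_k)F_{t_i}\equiv q_i\pmod F.\tag{2.2}$$

**Hypothesis (c).** Suppose $F=0$ and $E\ne0$. By (2.2) we can solve for $t_3=f(t_1,t_2)$. Let $\partial_1,\partial_2$ denote derivatives in the coordinates $t_1,t_2$ on this graph, and let $\sigma=t_1-t_2$. Then
$$\partial_1u=\frac{q_1}{\sigma},\quad \partial_2u=-\frac{q_2}{\sigma},\quad \partial_1f=\frac{q_1(t_3-t_2)}{\sigma q_3},\quad \partial_2f=-\frac{q_2(t_3-t_1)}{\sigma q_3}.\tag{2.3}$$
Hence
$$\log|\partial_1f/\partial_2f|=\log|q_1|-\log|t_3-t_1|-\log|q_2|+\log|t_3-t_2|,$$
and so
$$K_f=\partial_1\Big(\frac{q_2}{\sigma q_1}+\frac{q_2}{\sigma q_3}\Big)+\partial_2\Big(\frac{q_1}{\sigma q_2}+\frac{q_1}{\sigma q_3}\Big).$$
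Expand the four derivatives using (2.3). Their parts that do not involve $g''$ are $-\sigma^{-2}$, $-T$, $\sigma^{-2}$ and $T$, where $T=(q_1q_3+q_2q_3-q_1q_2)/(\sigma q_3)^2$. These cancel, leaving
$$K_f=-\frac{q_1q_2}{\sigma}\sum_{i=1}^3\frac{g''(t_i)}{q_i^3}\neq0.$$
Thus $f$ is curved.

**Hypothesis (b).** The vanishing of the last sum is the classical Reiss relation. What we need is a formal version of the Graf–Sauer theorem (see [1]), and we prove it with the power sum argument of Wood [20].

Let $\mathcal O$ be the ring of formal power series at $\tau$, and identify functions with their Taylor series. Suppose an irreducible $P\in\mathcal O$ divides both $F$ and $E$. Let $\mathbb K$ be the fraction field of $\mathcal O/(P)$. By (a), the restriction of $P$ to each axis is nonzero. By uniqueness in the Weierstrass division theorem, a nonzero series in only two of the variables therefore remains nonzero in $\mathbb K$.

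In particular, the $t_i$ are distinct in $\mathbb K$. Also $q_i=g'(t_i)-g[t_i,t_j]$ is nonzero in $\mathbb K$. Otherwise $g(t_j)=g(t_i)+g'(t_i)(t_j-t_i)$ as series, and $g''$ would be flat at $\tau_j$. Since $E=0$ in $\mathbb K$, we obtain
$$\sum_i g''(t_i)/q_i^3=0\quad\text{in }\mathbb K.\tag{2.4}$$

Define derivations $D,D'\colon\mathcal O\to\mathbb K$ by
$$D=\sum_i q_i^{-1}\frac{\partial}{\partial t_i},\qquad D'=\sum_i t_iq_i^{-1}\frac{\partial}{\partial t_i}.$$
By (2.2), $DF$ and $D'F$ are the second divided differences of the functions $1$ and $t$, so both vanish. Write $F=PQ$. Since $F_{t_1}\ne0$ in $\mathbb K$, we have $Q\ne0$ in $\mathbb K$, and hence $DP=D'P=0$. Thus $D$ and $D'$ induce derivations of $\mathbb K$.

Put $v=g(t_1)-ut_1$. The first two formulas in (2.3) give
$$Du=0,\qquad D'u=1,\qquad Dv=1.$$
Consequently $DD't_i=q_i^{-2}-t_ig''(t_i)q_i^{-3}=D'Dt_i$. By the chain rule, $D$ and $D'$ commute.

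Let $s_k=t_1^k+t_2^k+t_3^k$. Equation (2.4) says that $D^2s_1=0$. Since $Ds_{k+1}=\frac{k+1}{k}D's_k$, it follows that $D^{k+1}s_k=0$ for $k=1,2,3$. Let $\mathbb K_0$ be the field $\ker D$. Because $Dv=1$, each $s_k$ is a polynomial in $v$ over $\mathbb K_0$ of degree at most $k$. By Newton's identities, so is the elementary symmetric function $e_k$ of $t_1,t_2,t_3$.

Now substitute $v=g(t_1)-ut_1$, where $u\in\mathbb K_0$, into
$$t_1^3-e_1t_1^2+e_2t_1-e_3=0.$$
We obtain a nontrivial $\mathbb K_0$-linear relation among the ten series $t_1^ig(t_1)^j$ with $i+j\le3$. The derivation $q_1D$ kills $\mathbb K_0$ and acts as $d/dt_1$ on series in $t_1$. Hence the Wronskian of these ten series vanishes in $\mathbb K$, and therefore as a series. Real formal power series with zero Wronskian are linearly dependent over $\mathbb R$ [2]. So a nonzero polynomial of degree at most $3$ is flat along $\Gamma$ at $p_1$, a contradiction. $\square$

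### 2.3. Distances

We prove Theorem 1.7. Extend $\gamma$ slightly past its endpoints. Near the diagonal, the signed distance
$$f(s,t)=(s-t)\,|\gamma[s,t]|$$
is smooth. The second factor is symmetric and equals $1$ on the diagonal, so
$$f=s-t+(s-t)^3\psi(s,t)\tag{2.5}$$
with $\psi$ smooth.

We claim that $K_f$ is not flat at any point $(s_0,s_0)$ with $s_0\in[0,L]$. Granting this, Corollary 1.5 applies on a small square around each such point. Finitely many of the corresponding intervals cover $[0,L]$, and one of them contains the parameters of $\gtrsim n$ of the given points. This proves the theorem.

Suppose the claim fails at $s_0$, and work with Taylor series at $(s_0,s_0)$. Then $\log(-f_s/f_t)=a(s)+b(t)$. By (2.5), this series vanishes to second order on the diagonal, so it is zero. Thus $(\partial_s+\partial_t)f^2=0$.

For $i,j\geq1$ we have $\partial_s^i\partial_t^jf^2=-2\langle\gamma^{(i)}(s),\gamma^{(j)}(t)\rangle$. Restricting to the diagonal, we see that each $\langle\gamma^{(i)},\gamma^{(j)}\rangle$ has constant Taylor series at $s_0$. Choose a nontrivial relation $\sum_{i=1}^{d+1}c_i\gamma^{(i)}(s_0)=0$. Then $|\sum c_i\gamma^{(i)}|^2$ is flat at $s_0$, so the Taylor series of $\gamma$ solves a linear differential equation with constant coefficients. It therefore converges to an entire curve $\omega$. This curve has unit speed and satisfies $(\partial_s+\partial_t)|\omega(s)-\omega(t)|^2=0$. Hence $\omega$ is a helix, contrary to assumption. $\square$

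## 3. The geometry of curved functions

This section treats graphs whose curvature does not vanish. Three derivatives suffice here, and no quantitative assumptions are needed.

**Proposition 3.1.** *There is an absolute constant $C_0$ with the following property. Let $f$ be $C^3$ near a compact rectangle $I\times J$, and curved at each point of it. Then $|S|\le C_0\Phi(S)$ for every finite subset $S$ of the graph of $f$ over $I\times J$.*

After enlarging the rectangle slightly and reflecting the axes, we may assume that it has nonempty interior and that $f_x,f_y>0$.

### 3.1. Curvature and pseudo-segments

Let $Y(x,z)$ be defined by $f(x,Y(x,z))=z$, and put $\lambda(x,z)=\log f_x(x,Y(x,z))$. Writing $\rho=f_{xy}/(f_xf_y)$, we have $\lambda_z=\rho$ and
$$K_f=\partial_x(\rho f_y)-\partial_y(\rho f_x)=\rho_xf_y-\rho_yf_x.$$
Since $Y_x=-f_x/f_y$, this gives
$$\lambda_{xz}=K_f/f_y.\tag{3.1}$$

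**Lemma 3.2.** *Let $y_1,y_1',y_2,y_2'\in J$, with $y_1\ne y_1'$ and $y_1\ne y_2$. Then at most one pair $(x,x')\in I^2$ satisfies*
$$f(x,y_1)=f(x',y_1'),\qquad f(x,y_2)=f(x',y_2').$$

*Proof.* The solutions of the $i$-th equation form the graph $x'=\psi_i(x)$ of a $C^1$ function on an interval, and
$$\psi_i'(x)=f_x(x,y_i)/f_x(x',y_i').$$
We may assume the two intervals share more than one point. Let $(x,x')$ be a common solution, and put $z_i=f(x,y_i)$. Then $x'-x$ has the sign of $y_1-y_1'$, and $z_2-z_1$ has the sign of $y_2-y_1$.

Each $z_i$ is a value of both $f(x,\cdot)$ and $f(x',\cdot)$ on $J$. By monotonicity,
$$f(\xi,\min J)\le z_i\le f(\xi,\max J)$$
for every $\xi$ between $x$ and $x'$. Hence $Y(\xi,\zeta)$ is defined and lies in $J$ for all such $\xi$ and all $\zeta$ between $z_1$ and $z_2$. Since $\log\psi_i'(x)=\lambda(x,z_i)-\lambda(x',z_i)$, equation (3.1) yields
$$\log\psi_1'(x)-\log\psi_2'(x)=\int_x^{x'}\!\!\int_{z_1}^{z_2}\frac{K_f}{f_y}\big(\xi,Y(\xi,\zeta)\big)\,d\zeta\,d\xi.$$
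The right side is nonzero, and its sign does not depend on the solution $(x,x')$. So the derivative of $\psi_1-\psi_2$ has the same strict sign at every zero. A function on an interval with this property has at most one zero. $\square$

*Remark 3.3.* Equation (3.1) says that $K_Y=K_f/f_y$, or equivalently $W_Y=W_f/f_y^7$. This is a rational identity in the derivatives of $f$, so it holds wherever $f_y\neq0$. Interchanging $x$ and $y$ changes only the sign of $W_f$. Thus Definition 1.3 is independent of the graph used.

For distinct $y,y'\in J$, define
$$\alpha_{y,y'}=\{(x,x')\in I^2:f(x,y)=f(x',y')\},$$
$$\beta_{y,y'}=\{(f(x,y),f(x,y')):x\in I\}.$$
Each of these sets, when nonempty, is the graph of a continuous increasing function on an interval.

**Corollary 3.4.** *If $(y_1,y_1')\ne(y_2,y_2')$, then $\alpha_{y_1,y_1'}$ and $\alpha_{y_2,y_2'}$ share at most one point. The same holds for $\beta_{y_1,y_1'}$ and $\beta_{y_2,y_2'}$.*

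*Proof.* In either case, if the curves meet and $y_1=y_2$, then monotonicity forces $y_1'=y_2'$. So we may assume $y_1\ne y_2$. The first claim is now Lemma 3.2. A common point of the second pair of curves comes from a solution of $f(x,y_1)=f(x',y_2)$ and $f(x,y_1')=f(x',y_2')$. Here Lemma 3.2 applies with $y_1'$ and $y_2$ interchanged. $\square$

### 3.2. Counting consecutive pairs

We use the following form of the Szemerédi–Trotter theorem.

**Theorem 3.5 (Székely [19]; Pach–Sharir [12]).** *Given $m$ points and $n$ simple arcs in the plane, with any two arcs sharing at most one point, the number of incidences is $O(m^{2/3}n^{2/3}+m+n)$. The constant is absolute.*

*Proof of Proposition 3.1.* We follow the proximity argument of [18]. All constants in this proof are absolute.

Let $N=|S|$, and let $A,B,C$ be the projections of $S$. After interchanging $x$ and $y$ if necessary, the smallest of these is $A$ or $C$. Call it $X$, and call the other member of this pair $X'$. Since $|X|\le\Phi(S)$, we may assume $N\ge4|X|$.

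Slice $S$ according to its coordinate in $X$, and order each slice by $y$. Along a slice, the coordinate in $X'$ is strictly monotone. There are $N-|X|$ consecutive pairs in all.

For such a pair, define its *$B$-gap* to be the difference between the ranks in $B$ of its two $y$-coordinates. Define its $X'$-gap in the same way, as an absolute value. The $B$-gaps in one slice sum to at most $|B|$. Hence at most $N/4$ pairs have $B$-gap greater than $4|B||X|/N$. Likewise, at most $N/4$ have $X'$-gap greater than $4|X'||X|/N$. At least $N/4$ pairs remain.

A remaining pair is determined by its coordinates $(y,y')\in B^2$ and $(t,t')\in X'^2$. The point $(t,t')$ lies on $\alpha_{y,y'}$ if $X=C$, and on $\beta_{y,y'}$ if $X=A$. The bounds on the gaps leave $O(|X'|^2|X|/N)$ points and $O(|B|^2|X|/N)$ curves.

Let $M$ and $m$ be the larger and smaller of $|B|$ and $|X'|$. Corollary 3.4 and Theorem 3.5 give
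$$N\lesssim\Big(\frac{|A||B||C|}{N}\Big)^{4/3}+\frac{M^2|X|}{N}.$$
If the first term dominates, then $N\lesssim\Phi(S)$. Otherwise $N\lesssim M|X|^{1/2}$. Any two coordinates determine a point of $S$, so we also have $N\le m|X|$. Since $|X|\le m$,
$$N\lesssim(M|X|^{1/2})^{4/7}(m|X|)^{3/7}=M^{4/7}m^{3/7}|X|^{5/7}\le\Phi(S).\qquad\square$$

## 4. Admissible functions and their derivatives

Throughout this section, $I_0\times J_0\times L_0$ is a compact box whose sides have positive length at most $1$. The function $F$ is smooth near this box, and $V$ is its zero set in the box. We assume that for some $d_1,d_2,d_3\ge1$,
$$\partial_x^{d_1}F,\quad\partial_y^{d_2}F,\quad\partial_z^{d_3}F\quad\text{have no zeros in the box.}\tag{4.1}$$
Write $R_0=I_0\times J_0$.

**Definition 4.1.** A function $G$, smooth near $R_0$, is *admissible* if there is a constant $\Lambda_G$ with the following property. Whenever a finite set $S\subset V$ lies over a rectangle in $R_0$ on which $G$ has no zeros, we have $|S|\le\Lambda_G\Phi(S)$.

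Since $S$ is finite, it is enough to check this for compact rectangles.

**Proposition 4.2.** *Let $G$ be admissible, and suppose $\partial_x^a\partial_y^bG$ has no zeros in $R_0$. If $b\ge1$, then $G_y$ is admissible. If $a\ge1$, then $G_x$ is admissible.*

The hypotheses are symmetric in $x$ and $y$, so we treat only $G_y$. Put $d=d_1$ and $m=a+db+1$.

### 4.1. Two estimates for horizontal bands

Suppose $\varphi$ is smooth on $[t_0,t_k]$, and $t_0<\dots<t_k$ have consecutive gaps at least $r$. The mean value theorem for divided differences gives
$$\min|\varphi^{(k)}|\le(k+1)!\,r^{-k}\max_i|\varphi(t_i)|.\tag{4.2}$$

The first lemma finds a horizontal segment on which $G$ has few zeros.

**Lemma 4.3.** *There is a constant $\eta\in(0,1]$ with the following property. Let $J\subset J_0$ be a compact interval of length $w>0$, and let $I\subset I_0$ be an interval of length at most $\eta w^{1/d}$. Then for some $c\in J$, the function $G(\cdot,c)$ has fewer than $m$ zeros in $I$.*

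*Proof.* Suppose not. By Rolle's theorem, $\partial_x^jG(\cdot,c)$ has a zero in $I$ for every $j<m$ and every $c\in J$. Integrating the bounded function $\partial_x^mG$ from these zeros, we find that
$$|\partial_x^aG|\lesssim(\eta w^{1/d})^{m-a}\le\eta w^b\quad\text{on }I\times J.$$
Fix $x\in I$, and apply (4.2) to $\partial_x^aG(x,\cdot)$ at $b+1$ equally spaced points that include the endpoints of $J$. This gives $\min_{R_0}|\partial_x^a\partial_y^bG|\lesssim\eta$, which is false for small $\eta$. $\square$

Fix this $\eta$. For a compact interval $J\subset J_0$ of length $w>0$, let $\mathcal I(J)$ be the partition of $I_0$ by the intervals $[i\ell,(i+1)\ell)$, where $i\in\mathbb Z$ and $\ell=\eta w^{1/d}$. The second lemma says that these intervals give essentially disjoint sets of $z$-values.

**Lemma 4.4.** *There is a constant $\nu\ge1$ such that, for all $J$ and all $z\in L_0$, the set $V$ meets $I\times J\times\{z\}$ for at most $\nu$ intervals $I\in\mathcal I(J)$.*

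*Proof.* Fix $y_0\in J$. Each such interval contains a point $x$ with $|F(x,y_0,z)|\lesssim w$. Let $q$ be a positive integer. If there are more than $d(q+1)$ such intervals, we can choose $d+1$ of these points with gaps at least $q\ell$. Then (4.1) and (4.2) give $1\lesssim w(q\ell)^{-d}=(q\eta)^{-d}$. Hence $q\lesssim1$. $\square$

### 4.2. Proof of Proposition 4.2

Let $I_1\times J_1\subset R_0$ be a compact rectangle on which $G_y$ has no zeros. Replacing $G$ by $-G$ if necessary, assume that $G_y>0$ there. Let $S_0\subset V$ be a nonempty finite set over this rectangle, and put
$$\Lambda=\max_{\emptyset\ne S'\subset S_0}\frac{|S'|}{\Phi(S')}.$$
We must show that $\Lambda\lesssim1$. Let $S$ attain the maximum, and let $A,B,C$ be its projections. Set
$$k=9^7,\qquad\varepsilon=(3k\nu)^{-7}.$$

By (4.1) and Rolle's theorem, each plane $y=\text{const}$ contains at most $\min(d_3|A|,d_1|C|)$ points of $S$. If $|B|<2k$, it follows that $|S|\lesssim(|A||C|)^{1/2}\le\Phi(S)$, and we are done.

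Otherwise, split $B$ into consecutive blocks $B_1<\dots<B_k$ with $2\le|B_j|\le2|B|/k$. Let $\bar B_j$ be the convex hull of $B_j$, and let $\mathcal I_j$ be the restriction of $\mathcal I(\bar B_j)$ to $I_1$. Call $I\in\mathcal I_j$ *heavy* if $|A\cap I|>\varepsilon|A|$, and *light* otherwise. We cover $S$ by three sets.

**Points in light intervals.** Let $S_1$ consist of the points of $S$ for which, for some $j$, we have $y\in B_j$ and $x$ lies in a light interval of $\mathcal I_j$.

Fix $j$. For light $I\in\mathcal I_j$, let $C_I$ be the set of $z$-coordinates of the points of $S$ over $I\times B_j$. Lemma 4.4 gives $\sum_I|C_I|\le\nu|C|$. By Hölder's inequality,
$$\sum_{I\text{ light}}(|A\cap I||C_I|)^{4/7}\le(\varepsilon|A|)^{1/7}\sum_{I\text{ light}}|A\cap I|^{3/7}|C_I|^{4/7}\le\nu\varepsilon^{1/7}(|A||C|)^{4/7}.$$
We apply the definition of $\Lambda$ to the points over each $I\times B_j$, and sum over $I$ and $j$. This gives
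$$|S_1|\le k\nu\varepsilon^{1/7}\Lambda\Phi(S)=\tfrac13\Lambda\Phi(S).\tag{4.3}$$

**Points over rectangles without zeros of $G$.** For each $j$ and each heavy $I\in\mathcal I_j$, Lemma 4.3 provides $c=c(j,I)\in\bar B_j$ such that $G(\cdot,c)$ has fewer than $m$ zeros in $I$. Split $I$ into at most $2m$ intervals $I'$, on each of which either $G(\cdot,c)\ge0$ or $G(\cdot,c)<0$ throughout. In these two cases, select respectively the rectangle
$$I'\times\{y\in J_1:y>c\}\qquad\text{or}\qquad I'\times\{y\in J_1:y<c\}.$$
Since $G_y>0$, the function $G$ has no zeros on any selected rectangle.

Each $\mathcal I_j$ has at most $1/\varepsilon$ heavy intervals, so at most $2mk/\varepsilon$ rectangles are selected. Let $S_2$ be the part of $S$ that lies over them. As $G$ is admissible,
$$|S_2|\le2mk\varepsilon^{-1}\Lambda_G\Phi(S).\tag{4.4}$$

**The remaining points.** Let $S_3=S\setminus(S_1\cup S_2)$. Let $A_j$ be the set of $x$-coordinates of the points of $S_3$ with $y\in B_j$. We claim that no $x$ belongs to three of the sets $A_j$.

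Suppose $S_3$ has points over $(x,y_1)$, $(x,y_2)$ and $(x,y_3)$, where $y_i\in B_{j_i}$ and $j_1<j_2<j_3$. The middle point is not in $S_1$, so $x$ lies in a heavy interval $I\in\mathcal I_{j_2}$. Since $y_1<c(j_2,I)<y_3$, one of $(x,y_1)$ and $(x,y_3)$ lies in a selected rectangle. This is impossible, and the claim follows.

Thus $\sum_j|A_j|\le2|A|$. The definition of $\Lambda$ and Hölder's inequality give
$$|S_3|\le\Lambda\Big(\frac{2|B||C|}{k}\Big)^{4/7}\sum_{j=1}^k|A_j|^{4/7}\le4^{4/7}k^{-1/7}\Lambda\Phi(S)\le\tfrac13\Lambda\Phi(S).\tag{4.5}$$

Finally, $|S|=\Lambda\Phi(S)$. Adding (4.3), (4.4) and (4.5), we conclude that $\Lambda\le6mk\varepsilon^{-1}\Lambda_G$. This bound is independent of the rectangle and of $S_0$. $\square$

## 5. Proof of Theorem 1.8

### 5.1. Eliminating the third variable

Take $p=0$. By (a), $F$ vanishes to finite orders $d_1,d_2,d_3\ge1$ along the three axes. We use the Malgrange preparation and division theorems [9, Chapter IV, §2]. They state that near the origin we can write
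$$F=F_0P,\qquad E=QP+E_0.$$
Here all the functions are smooth and real, and $F_0(0)\ne0$. The function $P$ is a monic polynomial in $z$ of degree $d_3$ with $P(0,0,z)=z^{d_3}$, and $E_0$ is a polynomial in $z$ of smaller degree.

Define
$$H(x,y)=\prod_{\zeta}E_0(x,y,\zeta),$$
where $\zeta$ runs over the complex roots of $P(x,y,\cdot)$, counted with multiplicity. Equivalently, $H(x,y)$ is the determinant of multiplication by $E_0(x,y,\cdot)$ on $\mathbb R[z]/(P(x,y,\cdot))$. It is a polynomial in the coefficients of $P$ and $E_0$, and so it is smooth.

By formal Weierstrass division, $\mathbb R[[x,y,z]]/(\hat F)$ is a free $\mathbb R[[x,y]]$-module with basis $1,z,\dots,z^{d_3-1}$. The Taylor series $\hat H$ is the determinant of multiplication by $\hat E$ on this module. By (b) and unique factorization, this map is injective. Hence $\hat H\ne0$, and there are $a,b\ge0$ with $\partial_x^a\partial_y^bH(0)\ne0$.

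Choose a box $I_0\times J_0\times L_0$ centered at the origin, with sides at most $1$. Take it small enough that the identities above and (4.1) hold near it, and that $F_0$ and $\partial_x^a\partial_y^bH$ have no zeros there. Then shrink $R_0=I_0\times J_0$ so that, for $(x,y)\in R_0$, every real root of $P(x,y,\cdot)$ lies in the interior of $L_0$. We are now in the setting of Section 4.

### 5.2. Differentiating $H$

We first show that $H$ is admissible. Let $R\subset R_0$ be a compact rectangle on which $H$ has no zeros. At each real root of $P$ over $R$, we have $F=0$ and $E=E_0\ne0$. By (c), the root is simple.

Simple real roots persist under perturbation, and a pair of nonreal roots can reach the real axis only at a multiple root. So the number of real roots is constant near $R$. The part of $V$ over $R$ is therefore a union of at most $d_3$ graphs of functions that are smooth near $R$. These functions are curved, by (c). Proposition 3.1 shows that $H$ is admissible, with $\Lambda_H=d_3C_0$.

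Now apply Proposition 4.2 a total of $a+b$ times, to the successive members of the sequence
$$H,\ \partial_xH,\ \dots,\ \partial_x^aH,\ \partial_x^a\partial_yH,\ \dots,\ \partial_x^a\partial_y^bH.$$
At each step, the required nonvanishing derivative is $\partial_x^a\partial_y^bH$. We conclude that this last function is admissible. It has no zeros in $R_0$, so $|S|\lesssim\Phi(S)$ for every finite $S\subset V$. $\square$

## Appendix A. Sharpness of the alternatives

**Proposition A.1.** *Let $f$ be smooth near the origin, and suppose its graph satisfies (ii) or (iii) of Theorem 1.4 at the point above the origin. Then there are smooth functions $f_r$, with $f_r\to f$ in $C^\infty$ as $r\to0$, such that $f_r=f$ outside the disc of radius $2r$ and (i) fails for the graph of $f_r$ over this disc.*

*Proof.* Let $\chi$ be a smooth cutoff supported in $(-\frac12,\frac12)^2$ and equal to $1$ near the origin.

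If (ii) holds, we may assume that $f(x,0)-f(0,0)$ is flat at $0$. Put
$$f_r=f-\chi(x/r,y/r)\big(f(x,0)-f(0,0)\big).$$
Flatness gives $f_r\to f$. The graph of $f_r$ contains an axis-parallel segment, so it has $n$ points in an $n\times1\times1$ product.

Now suppose that (iii) holds and (ii) does not. Then $f_xf_y$ is not flat. Hence there is an $m\ge1$ such that, for each small $r$, some point $(x_0,y_0)$ at distance $r$ from the origin has $|f_xf_y|\ge r^m$. On the square of side $r^{m+1}$ centered there, $|f_x|,|f_y|\gtrsim r^m$.

Call a family of functions on these squares *negligible* if each of its derivatives, including the zeroth, is $O(r^N)$ for every $N$. Since $W_f$ is flat, $K_f$ is negligible. Put $\varphi=f_x/f_y$, and define new coordinates by
$$u(x)=\int_{x_0}^x\varphi(\xi,y_0)\,d\xi,\qquad v(y)=\int_{y_0}^y\frac{\varphi(x_0,y_0)}{\varphi(x_0,\xi)}\,d\xi.$$
Each derivative of this change of variables, and of its inverse, grows at most polynomially in $1/r$. Its image contains the square $|u|,|v|\le r^M$ for some fixed $M$.

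Let $\tilde f$ denote $f$ in the new coordinates. Then
$$\tilde f_u/\tilde f_v=\exp\int_{x_0}^x\!\int_{y_0}^yK_f,$$
so $\tilde f_u-\tilde f_v$ is negligible. Put $h(t)=\tilde f(t,0)$. Integrating along the lines $u+v=\text{const}$ shows that $\tilde f-h(u+v)$ is negligible for $|u|,|v|\le r^M/2$. Therefore
$$f_r=f-\chi(u/r^M,v/r^M)\big(f-h(u+v)\big)$$
tends to $f$ in $C^\infty$. It equals $h(u(x)+v(y))$ near $(x_0,y_0)$. Choose $n$-element sets $A$ and $B$ there so that $u(A)$ and $v(B)$ are arithmetic progressions with the same difference. The graph of $f_r$ then has $n^2$ points in an $n\times n\times(2n-1)$ product. $\square$

**Proposition A.2.** *There is a smooth function $f$ on $[0,1]^2$, with $f_x,f_y>0$, that is curved on a dense open set but takes only $2n-1$ values on some $n\times n$ product for every $n$.*

*Proof.* Let $X_n\subset[2^{-n},2^{1-n}]$ be an $n$-term arithmetic progression, and let $X=\{0\}\cup\bigcup_{n\ge1}X_n$. The smooth functions that equal $x+y$ on $X^2$ form a complete metric space. The set $X^2$ is closed and nowhere dense, and the $3$-jet at any point outside it can be varied freely. So for each disc in $[0,1]^2$, the functions with $W_f\not\equiv0$ on that disc form a dense open subset of this space. By Baire's theorem, some $f$ close to $x+y$ has this property for all rational discs. It takes $2n-1$ values on $X_n\times X_n$. $\square$
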